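\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{propdef}[defn]{Proposition-definition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\newenvironment{dem}{\par\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\medskip}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\h}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf A Short Proof of Global $L^2$-Boundedness for Semiclassical Fourier Integral Operators with Complex Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small{\bf Abstract}: Rousse and Swart proved that semiclassical Fourier Integral Operators (FIOs) with Gaussian complex phase and bounded symbol are continuous on the Schwartz class and uniformly bounded on $L^2(\R^d)$. A short, self-contained proof of both statements is given. The $L^2$ bound follows from Plancherel's Theorem and the Cauchy-Schwarz inequality. Its constant is independent of the canonical transformation, and it involves $d+1$ derivatives of the symbol instead of $4d+1$. This number is optimal.}

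%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $0<\h\leq1$. This note is about the operators
\begin{equation} \label{eq:intro}
[\Ii^\h(\kappa;u)\varphi](x)=\frac{1}{(2\pi\h)^{3d/2}}\int_{\R^{2d}}\int_{\R^d}e^{\frac{i}{\h}\Phi^\kappa(x,y,q,p)}u(x,y,q,p)\varphi(y)\d y\d q\d p
\end{equation}
in which
\begin{itemize}
\item
$\kappa=(X^\kappa,\Xi^\kappa)$ is a canonical transformation of $\R^{2d}$, with action $S^\kappa$, whose derivatives of every positive order are bounded,
\item
the phase is
\begin{align*}
\Phi^\kappa(x,y,q,p)={}&S^\kappa(q,p)+\Xi^\kappa(q,p)\cdot(x-X^\kappa(q,p))-p\cdot(y-q)\\
&+\frac{i}{2}|x-X^\kappa(q,p)|^2+\frac{i}{2}|y-q|^2,
\end{align*}
\item
the symbol $u$ is smooth, and bounded together with each of its derivatives.
\end{itemize}
Such operators underlie the Herman-Kluk approximation of Schr\"odinger propagators (see~\cite{SwartRousse} and~\cite{Robert}). Rousse and Swart~\cite{RousseSwart} established for them a counterpart of the Calder\'on-Vaillancourt Theorem~\cite{CalderonVaillancourt}: they are continuous on the Schwartz class, and their $L^2$ norm is at most $C(\kappa)\sum_{|\alpha|\leq4d+1}\Vert\partial^\alpha_{(x,y)}u\Vert_{L^\infty}$. Our purpose is to give a simpler proof, which yields the following sharper statement.

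\medskip
{\bf Theorem} {\it
The operator~\eqref{eq:intro} maps $\Ss(\R^d)$ continuously into itself. It has a unique bounded extension to $L^2(\R^d)$, and
\begin{equation*}
\Vert\Ii^\h(\kappa;u)\Vert_{L^2\to L^2}\leq C_d\sum_{|\alpha|\leq d+1}\h^{|\alpha|/2}\Vert\partial^\alpha_{(x,y)}u\Vert_{L^\infty}
\end{equation*}
with a constant $C_d$ that depends only on the dimension.
}
\medskip

In~\cite{RousseSwart}, the symbol is cut up by a partition of unity in $(q,p)$. The kernels of the products of two pieces are estimated by integration by parts, Schur's Lemma and a formula for the adjoint turn these estimates into almost orthogonality, and the pieces are summed by the Cotlar-Stein Lemma. Continuity on $\Ss$ is obtained there from repeated integrations by parts in $(q,p)$, after inverting a matrix built from the Jacobian of $\kappa$. Another method, used for related superpositions of wave packets in~\cite{Robert}, \cite{LasserLubich} and~\cite{FLR} (see also~\cite{Tataru}), is to conjugate by the FBI transform, prove that the new kernel decays away from the graph of $\kappa$, and apply Schur's Lemma.

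Two earlier arguments are closer to ours. The first is the observation in~\cite[Section~3]{RousseSwart} that, when $u$ does not depend on $(x,y)$, the bound is immediate from the isometry of the FBI transform. The second is due to Rousse~\cite[Section~4]{Rousse} and concerns a different class of FIOs, with no integration in $q$. Following Hwang's proof~\cite{Hwang} of the Calder\'on-Vaillancourt Theorem, he writes a matrix element as a sum of pairings of two windowed Fourier transforms, one of them composed with $\kappa$, and applies the Cauchy-Schwarz inequality. This takes integrations by parts whose coefficients involve the Jacobian of $\kappa$, and a separate estimate for variable windows. We keep the final Cauchy-Schwarz step of these two arguments. We also move part of the Gaussian into the symbol, a device used for another purpose in~\cite[Section~5]{Rousse} and attributed there to Swart. The principle of paying derivatives of the symbol for a weight that can be averaged over phase space goes back to Cordes~\cite{Cordes} and Kato~\cite{Kato}.

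What is added here is that the whole dependence on $(x,y)$ can be handled at fixed $(q,p)$, by the duality between $H^{d+1}(\R^{2d})$ and $H^{-d-1}(\R^{2d})$. The squares of the resulting negative Sobolev norms have an exactly computable integral over phase space. The $L^2$ estimate therefore needs no decomposition of the operator, no kernel estimate and no integration by parts. Neither half of the proof differentiates the phase or the symbol with respect to $(q,p)$.

Section~\ref{s_symbol} contains the definitions. Section~\ref{s_packets} proves the phase space identity just mentioned. In Section~\ref{s_FIO}, we allow arbitrary complex Gaussian widths, as in~\cite{RousseSwart}, and prove continuity on $\Ss$ (Theorem~\ref{C0S}) and on $L^2$ (Theorem~\ref{L2bound}). The appendix shows that $d$ derivatives would not be enough.

As for notation, $z=(q,p)$ is a point of $\R^{2d}$, $a\cdot b=\sum_ja_jb_j$, and $\langle\psi|\varphi\rangle=\int\overline{\psi}\varphi$. We write $\langle a\rangle=(1+|a|^2)^{1/2}$ and use Peetre's inequality $\langle a\rangle\leq\sqrt2\langle b\rangle\langle a-b\rangle$. On $\R^n$, we set $\widehat f(\tau)=(2\pi)^{-n/2}\int e^{-i\tau\cdot t}f(t)\d t$ and $\Vert f\Vert_{H^r}=\Vert\langle\tau\rangle^r\widehat f\Vert_{L^2}$ for $r\in\R$. The transpose of a matrix $F$ is $F^\dagger$.

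%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symbols and Canonical Transformations \label{s_symbol}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The setting is that of~\cite{RousseSwart}.

\begin{defn}[Symbol class]
For $m\geq0$, the {\bf class $S[m;n]$} consists of the smooth functions $u:\R^n\to\C$ for which all the seminorms
\begin{equation*}
\sup_{w\in\R^n}\langle w\rangle^{-m}|\partial^\alpha u(w)|,\qquad\alpha\in\N^n,
\end{equation*}
are finite.
\end{defn}

\begin{defn}[Canonical transformation, action]
A smooth diffeomorphism $\kappa=(X^\kappa,\Xi^\kappa)$ of $\R^d\times\R^d$ is a {\bf canonical transformation} if its Jacobian matrix $F^\kappa$ satisfies
\begin{equation*}
(F^\kappa)^\dagger JF^\kappa=J,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\end{equation*}
It is {\bf of class $\Bb$} if the entries of $F^\kappa$ lie in $S[0;2d]$. An {\bf action} for $\kappa$ is a real primitive $S^\kappa$ of the closed form $\Xi^\kappa\cdot\mathrm{d}X^\kappa-p\cdot\mathrm{d}q$.
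\end{defn}

We fix $\kappa$ of class $\Bb$ and an action $S^\kappa$.

\begin{rem} \label{rem:kappa}
Apart from the fact that $S^\kappa$ is real, the two theorems below use only the following properties.
\begin{enumerate}[{\rm(i)}]
\item
$\kappa$ preserves Lebesgue measure, because $|\det F^\kappa|=1$.
\item
$\langle\kappa(z)\rangle\leq C\langle z\rangle$, because $F^\kappa$ is bounded.
\end{enumerate}
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wave Packets and Local Profiles \label{s_packets}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start from the classical isometry property of windowed Fourier transforms (Moyal's identity, see~\cite{Folland}).

\begin{lem} \label{Moyal}
For $h,\varphi\in\Ss(\R^d)$,
\begin{equation*}
\int_{\R^{2d}}\left|\int_{\R^d}e^{-\frac{i}{\h}p\cdot(y-q)}h(y-q)\varphi(y)\d y\right|^2\d q\d p=(2\pi\h)^d\Vert h\Vert_{L^2}^2\Vert\varphi\Vert_{L^2}^2.
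\end{equation*}
\end{lem}

\begin{dem}
By Plancherel's Theorem, the integral in $p$ is $(2\pi\h)^d\int|h(y-q)\varphi(y)|^2\d y$. Now integrate in $q$.
\end{dem}

\begin{defn}[Wave packet, local profile]
Let $\Theta$ be a complex symmetric $d\times d$ matrix with $\Re\Theta>0$. The (unnormalized) {\bf wave packet} at $z=(q,p)$ and its {\bf width} are
\begin{equation*}
g^\Theta_z(y):=e^{\frac{i}{\h}p\cdot(y-q)-\frac{1}{2\h}(y-q)\cdot\Theta(y-q)},\qquad A_\Theta:=\sqrt\h\,(\Re\Theta)^{-1/2},
\end{equation*}
so that $|g^\Theta_z(q+A_\Theta t)|=e^{-|t|^2/2}$. The {\bf local profile} of $\varphi\in\Ss(\R^d)$ at $z$ is the Schwartz function
\begin{equation*}
\varphi^\Theta_z(t):=(\det A_\Theta)\,e^{|t|^2/4}\,\overline{g^\Theta_z(q+A_\Theta t)}\,\varphi(q+A_\Theta t),\qquad t\in\R^d.
\end{equation*}
\end{defn}

The profile keeps half of the Gaussian decay. The other half will be given to the symbol. For the rest of the paper we put
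\begin{equation*}
\sigma:=\frac{d+1}{2},\qquad b_d:=\frac{1}{(2\pi)^d}\int_{\R^d}\langle\tau\rangle^{-2\sigma}\d\tau<\infty.
\end{equation*}

\begin{prop} \label{average}
For $\varphi\in\Ss(\R^d)$,
\begin{equation*}
\frac{1}{(2\pi\h)^{3d/2}}\int_{\R^{2d}}\Vert\varphi^\Theta_z\Vert_{H^{-\sigma}}^2\d z=\frac{b_d}{(\det\Re\Theta)^{1/2}}\Vert\varphi\Vert_{L^2}^2.
\end{equation*}
\end{prop}

\begin{dem}
The substitution $y=q+A_\Theta t$ gives
\begin{equation*}
\widehat{\varphi^\Theta_z}(\tau)=(2\pi)^{-d/2}\int_{\R^d}e^{-\frac{i}{\h}p\cdot(y-q)}h_\tau(y-q)\varphi(y)\d y,
\end{equation*}
where $h_\tau(A_\Theta t):=e^{-i\tau\cdot t+|t|^2/4}\,\overline{g^\Theta_0(A_\Theta t)}$ has modulus $e^{-|t|^2/4}$. Thus $\Vert h_\tau\Vert_{L^2}^2=(2\pi\h)^{d/2}(\det\Re\Theta)^{-1/2}$ for every $\tau$, and Lemma~\ref{Moyal} yields
\begin{equation*}
\int_{\R^{2d}}\big|\widehat{\varphi^\Theta_z}(\tau)\big|^2\d z=\frac{(2\pi\h)^{3d/2}}{(2\pi)^d(\det\Re\Theta)^{1/2}}\Vert\varphi\Vert_{L^2}^2.
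\end{equation*}
Multiply by $\langle\tau\rangle^{-2\sigma}$ and integrate in $\tau$.
\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuity of FIOs with Complex Phase \label{s_FIO}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Theta^x$ and $\Theta^y$ be complex symmetric matrices with $\Re\Theta^x>0$ and $\Re\Theta^y>0$. The phase is now
\begin{align*}
\Phi^\kappa(x,y,z)={}&S^\kappa(z)+\Xi^\kappa(z)\cdot(x-X^\kappa(z))-p\cdot(y-q)\\
&+\frac{i}{2}(x-X^\kappa(z))\cdot\Theta^x(x-X^\kappa(z))+\frac{i}{2}(y-q)\cdot\Theta^y(y-q),
\end{align*}
and the introduction corresponds to $\Theta^x=\Theta^y=I$. In terms of wave packets,
\begin{equation} \label{eq:factor}
e^{\frac{i}{\h}\Phi^\kappa(x,y,z)}=e^{\frac{i}{\h}S^\kappa(z)}\,g^{\Theta^x}_{\kappa(z)}(x)\,\overline{g^{\overline{\Theta^y}}_z(y)}.
\end{equation}

\subsection{Definition and $\Ss$ Continuity}

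Once the integration in $y$ has been carried out, the remaining integral converges absolutely.

\begin{propdef}[FIO] \label{def:FIO}
For $u\in S[m;4d]$ and $\varphi\in\Ss(\R^d)$, let
\begin{equation*}
G(x,z):=\int_{\R^d}e^{\frac{i}{\h}\Phi^\kappa(x,y,z)}u(x,y,z)\varphi(y)\d y.
\end{equation*}
Then, for all $\alpha\in\N^d$ and $N\in\N$,
\begin{equation} \label{eq:decay}
|\partial_x^\alpha G(x,z)|\lesssim\langle x\rangle^{-N}\langle z\rangle^{-N}.
\end{equation}
Here $\lesssim$ hides the product of a continuous seminorm of $u$ and a continuous seminorm of $\varphi$, which may depend on all parameters except $x$ and $z$. The {\bf FIO associated to $\kappa$ with symbol $u$} is defined by
\begin{equation} \label{eq:def}
[\Ii^\h(\kappa;u;\Theta^x,\Theta^y)\varphi](x):=\frac{1}{(2\pi\h)^{3d/2}}\int_{\R^{2d}}G(x,z)\d z.
\end{equation}
\end{propdef}

\begin{rem}
This is the operator of~{\rm\cite{RousseSwart}}. It is defined there as the absolutely convergent integral in $(y,z)$ obtained by replacing $u\varphi$ with $(L_y^\dagger)^k[u\varphi]$, where $k$ is large and $L_y^\dagger$ is the transpose of
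\begin{equation*}
L_y=(1+|\nabla_y\Phi^\kappa|^2)^{-1}\big(1-i\h\nabla_y\overline{\Phi^\kappa}\cdot\nabla_y\big).
\end{equation*}
Since $L_ye^{i\Phi^\kappa/\h}=e^{i\Phi^\kappa/\h}$, integrating first in $y$ and transposing gives back $G(x,z)$.
\end{rem}

\begin{dem}
By~\eqref{eq:factor}, $G(x,z)=e^{\frac{i}{\h}S^\kappa(z)}g^{\Theta^x}_{\kappa(z)}(x)v(x,z)$ with
\begin{equation*}
v(x,z)=\int_{\R^d}e^{-\frac{i}{\h}p\cdot(y-q)}g^{\Theta^y}_0(y-q)u(x,y,z)\varphi(y)\d y.
\end{equation*}
Both $g^{\Theta^y}_0$ and $\varphi$ are Schwartz functions. Integration by parts in $y$ and Peetre's inequality therefore give, for all $n$ and $\beta$,
\begin{align*}
\langle p\rangle^{2n}|\partial_x^\beta v(x,z)|&\leq\int_{\R^d}\left|(1-\h^2\Delta_y)^n\left[g^{\Theta^y}_0(y-q)\,\partial_x^\beta u(x,y,z)\,\varphi(y)\right]\right|\d y\\
&\lesssim\langle x\rangle^m\langle z\rangle^m\int_{\R^d}\langle y-q\rangle^{-2n}\langle y\rangle^{-2n-d-1}\d y,
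\end{align*}
and the last integral is $O(\langle q\rangle^{-2n})$. Hence $|\partial_x^\beta v|\lesssim\langle x\rangle^m\langle z\rangle^{m-2n}$. Next, by Peetre's inequality and Remark~\ref{rem:kappa}(ii), for all $l\geq0$,
\begin{equation*}
|\partial_x^\beta g^{\Theta^x}_{\kappa(z)}(x)|\leq C\langle\Xi^\kappa(z)\rangle^{|\beta|}\langle x-X^\kappa(z)\rangle^{-l}\leq C'\langle x\rangle^{-l}\langle z\rangle^{l+|\beta|}.
\end{equation*}
Leibniz's rule, with $l=N+m$ and $2n\geq2l+|\alpha|$, gives~\eqref{eq:decay}.
\end{dem}

\begin{thm} \label{C0S}
For every $m\geq0$, the bilinear map $(u,\varphi)\mapsto\Ii^\h(\kappa;u;\Theta^x,\Theta^y)\varphi$ is continuous from $S[m;4d]\times\Ss(\R^d)$ to $\Ss(\R^d)$.
\end{thm}

\begin{dem}
By~\eqref{eq:decay} with $N>2d$, we may differentiate~\eqref{eq:def} under the integral sign, and $|\partial^\alpha_x[\Ii^\h(\kappa;u;\Theta^x,\Theta^y)\varphi](x)|\lesssim\langle x\rangle^{-N}$.
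\end{dem}

\subsection{$L^2$ Continuity}

Let $\lambda>0$ be such that $\Re\Theta^x\geq\lambda I$ and $\Re\Theta^y\geq\lambda I$.

\begin{thm} \label{L2bound}
If $u\in S[0;4d]$, then $\Ii^\h(\kappa;u;\Theta^x,\Theta^y)$ has a unique bounded extension to $L^2(\R^d)$, and
\begin{equation} \label{eq:full}
\Vert\Ii^\h(\kappa;u;\Theta^x,\Theta^y)\Vert_{L^2\to L^2}\leq C_d\,\frac{\sum_{|\alpha|\leq d+1}(\h/\lambda)^{|\alpha|/2}\Vert\partial^\alpha_{(x,y)}u\Vert_{L^\infty}}{(\det\Re\Theta^x\det\Re\Theta^y)^{1/4}},
\end{equation}
where $C_d$ depends only on $d$. If $u$ is a function of $z$ alone, then
\begin{equation} \label{eq:Wick}
\Vert\Ii^\h(\kappa;u;\Theta^x,\Theta^y)\Vert_{L^2\to L^2}\leq\frac{2^{-d/2}\Vert u\Vert_{L^\infty}}{(\det\Re\Theta^x\det\Re\Theta^y)^{1/4}}.
\end{equation}
\end{thm}

\begin{rem}
This contains {\rm\cite[Theorem~2]{RousseSwart}}, including its explicit dependence on the parameters. That theorem consists of~\eqref{eq:Wick} and of the bound
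\begin{equation*}
C\left(1+\frac{1}{[\min(1,\lambda)\eta^2]^{(4d+1)/4}}\right)\frac{\sum_{|\alpha|\leq4d+1}\Vert\partial^\alpha_{(x,y)}u\Vert_{L^\infty}}{(\det\Re\Theta^x\det\Re\Theta^y)^{1/4}},
\end{equation*}
where $\eta$ is an infimum of lower Lipschitz constants of canonical transformations. These preserve volume, so $\eta\leq1$. The bound then follows from~\eqref{eq:full}, because $\h\leq1$ and $|\alpha|/2\leq(4d+1)/4$ whenever $|\alpha|\leq d+1$.
\end{rem}

\begin{dem}
Write $\Ii$ for the operator and let $\varphi,\psi\in\Ss(\R^d)$. By~\eqref{eq:decay}, we may integrate in $z$ last in $\langle\psi|\Ii\varphi\rangle$. Using~\eqref{eq:factor}, we get
\begin{equation} \label{eq:form}
|\langle\psi|\Ii\varphi\rangle|\leq\frac{1}{(2\pi\h)^{3d/2}}\int_{\R^{2d}}|B(z)|\d z
\end{equation}
with
\begin{equation*}
B(z):=\int_{\R^{2d}}u(x,y,z)\,g^{\Theta^x}_{\kappa(z)}(x)\overline{\psi(x)}\;\overline{g^{\overline{\Theta^y}}_z(y)}\varphi(y)\d x\d y.
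\end{equation*}
The substitutions $x=X^\kappa(z)+A_{\Theta^x}s$ and $y=q+A_{\Theta^y}t$ turn this into
\begin{equation*}
B(z)=\int_{\R^{2d}}a_z(s,t)\,\overline{\psi^{\Theta^x}_{\kappa(z)}(s)}\,\varphi^{\overline{\Theta^y}}_z(t)\d s\d t,
\end{equation*}
where $a_z$ is the Schwartz function
\begin{equation*}
a_z(s,t):=e^{-(|s|^2+|t|^2)/4}\,u\big(X^\kappa(z)+A_{\Theta^x}s,\;q+A_{\Theta^y}t,\;z\big).
\end{equation*}
For $\tau,\tau'\in\R^d$ we have $\langle\tau\rangle^\sigma\langle\tau'\rangle^\sigma\leq\langle(\tau,\tau')\rangle^{d+1}$. So Plancherel's Theorem in $(s,t)$ and the Cauchy-Schwarz inequality give
\begin{equation*}
|B(z)|\leq\Vert a_z\Vert_{H^{d+1}(\R^{2d})}\,\big\Vert\psi^{\Theta^x}_{\kappa(z)}\big\Vert_{H^{-\sigma}}\,\big\Vert\varphi^{\overline{\Theta^y}}_z\big\Vert_{H^{-\sigma}}.
\end{equation*}
Insert this into~\eqref{eq:form} and apply the Cauchy-Schwarz inequality in $z$. Since $\kappa$ preserves Lebesgue measure, Proposition~\ref{average} evaluates both factors, and
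\begin{equation*}
|\langle\psi|\Ii\varphi\rangle|\leq\frac{b_d\,\sup_z\Vert a_z\Vert_{H^{d+1}}}{(\det\Re\Theta^x\det\Re\Theta^y)^{1/4}}\,\Vert\psi\Vert_{L^2}\Vert\varphi\Vert_{L^2}.
\end{equation*}
Every derivative of $e^{-(|s|^2+|t|^2)/4}$ is square integrable, and $A_{\Theta^x}$, $A_{\Theta^y}$ have norm at most $(\h/\lambda)^{1/2}$. By Leibniz's rule and the chain rule,
\begin{equation*}
\Vert a_z\Vert_{H^{d+1}}\leq C'_d\sum_{|\alpha|\leq d+1}\Vert\partial^\alpha_{(s,t)}a_z\Vert_{L^2}\leq C''_d\sum_{|\alpha|\leq d+1}(\h/\lambda)^{|\alpha|/2}\Vert\partial^\alpha_{(x,y)}u\Vert_{L^\infty}.
\end{equation*}
As $\Ss(\R^d)$ is dense in $L^2(\R^d)$, the extension exists, is unique, and satisfies~\eqref{eq:full}.

If $u$ depends only on $z$, then $B(z)=u(z)\langle\psi|g^{\Theta^x}_{\kappa(z)}\rangle\langle g^{\overline{\Theta^y}}_z|\varphi\rangle$. As in~\cite{RousseSwart}, we apply the Cauchy-Schwarz inequality directly to~\eqref{eq:form}. Lemma~\ref{Moyal} with $h=\overline{g^\Theta_0}$, for which $\Vert h\Vert_{L^2}^2=(\pi\h)^{d/2}(\det\Re\Theta)^{-1/2}$, then gives~\eqref{eq:Wick}.
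\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix: Optimality of the Number of Derivatives}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The sum in~\eqref{eq:full} cannot be restricted to $|\alpha|\leq d$, even for $\h=1$, $\kappa={\rm Id}$, $S^\kappa=0$ and $\Theta^x=\Theta^y=I$. In this case $\Re\Phi^\kappa=p\cdot(x-y)$. Choose a smooth, compactly supported $\chi:\R^d\to[0,1]$ equal to $1$ on the unit ball, and for $R\geq1$ set
\begin{equation*}
u_R(x,y,q,p):=\chi(x)\chi(y)\chi(p/R)\langle p\rangle^{-d}e^{-ip\cdot(x-y)}.
\end{equation*}
Each $u_R$ belongs to $S[0;4d]$, being independent of $q$ and compactly supported in the other variables. Its $(x,y)$-derivatives of order at most $d$ are bounded uniformly in $R$. However, $u_R$ cancels the oscillation of the phase, and integration in $q$ gives
\begin{align*}
\langle\chi|\Ii^1({\rm Id};u_R;I,I)\chi\rangle={}&\frac{\pi^{d/2}}{(2\pi)^{3d/2}}\int_{\R^{2d}}\chi(x)^2\chi(y)^2e^{-|x-y|^2/4}\d x\d y\\
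&\times\int_{\R^d}\chi(p/R)\langle p\rangle^{-d}\d p,
\end{align*}
which tends to infinity with $R$.

\end{document}
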